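\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rg}{rg}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\def\A{\mathcal A}
\def\N{\mathcal N}
\def\T{\mathcal T}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\Oh{\mathscr O}
\def\Ha{\mathscr H}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\a{\mathfrak a}
\def\inner{\mathbf i}
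\def\dbar{\overline\partial}
\def\inc{\mathsf j}
\def\pro{\mathsf p}
\def\set#1{\{#1\}}

\begin{document}

\title[Lefschetz formula and closed orbits]{A Lefschetz formula and a closed orbit theorem for boundaries of complex $b$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed real hypersurface transverse to the real part of a holomorphic vector field carries a nowhere vanishing real vector field $\T$. The same structure is found on the boundary of every compact complex $b$-manifold. We prove a Lefschetz formula for all such flows, relating traces in indicial Dolbeault cohomology to residues at the complex periods. It requires no invariant metric, no hyperbolicity and no transversality. We deduce that in dimension $4k+1$ the field $\T$ has a closed orbit whenever the Kervaire semicharacteristic of the manifold is nonzero. In particular the Seifert conjecture holds for these flows on the spheres $S^{4k+1}$. We also deduce that if the closed orbits are nondegenerate, then the Euler product over them extends meromorphically to $\C$, with divisor given by cohomology.
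\end{abstract}

\maketitle

\section{Introduction}

The fixed point formula of Atiyah and Bott \cite{AB} has many counterparts for flows, in which closed orbits take the place of fixed points. Among them are the trace formulas of Guillemin \cite{Gui} and of \'Alvarez L\'opez and Kordyukov \cite{AK}, and the work on zeta functions of Anosov flows by Giulietti, Liverani and Pollicott \cite{GLP} and by Dyatlov and Zworski \cite{DZ}. The Lefschetz fixed point \emph{theorem}, on the other hand, has no counterpart for general flows. Seifert's question \cite{Se}, whether a nonsingular flow on a sphere has a closed orbit, was answered in the negative by Wilson \cite{Wi} in dimensions at least five and, for smooth flows on $S^3$, by K.~Kuperberg \cite{Ku}. The answer remains negative for real analytic flows \cite{KK} and for Hamiltonian flows \cite{Gi}.

The present paper grew out of that of Hartmann and Mendoza \cite{HM}. They prove an Atiyah--Bott formula for complexes of sections invariant under a flow, assuming that the flow preserves a Riemannian metric and that a transversality condition holds. They name the boundaries of complex $b$-manifolds as their eventual goal. We treat those boundaries, for their Dolbeault complex, with neither assumption. The formula we obtain is strong enough to produce closed orbits from topology alone.

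\medskip
Let $\N$ be a closed connected manifold of dimension $2n+1\geq 3$, let $\X=\N\times\R$, and let $s$ be the coordinate on $\R$. The standing hypothesis is that
\begin{equation}\label{Standing}
\text{$\X$ has a complex structure $J$ which is invariant under translations in $s$.}
\end{equation}
The word \emph{invariant} will refer to these translations. We have
\begin{equation*}
J\partial_s=\T+a\,\partial_s
\end{equation*}
with $a\in C^\infty(\N;\R)$ and $\T$ a nowhere vanishing vector field on $\N$. The field $Z=\frac12(\partial_s-iJ\partial_s)$ is holomorphic. It generates a holomorphic action $\a_\tau$ of $\C$, which is translation when $\tau$ is real, and whose orbits project on those of $\T$.

There are two other descriptions of this structure. First, a compact boundary component of a complex $b$-manifold carries an involutive bundle $\overline{\mathcal V}\subset\C T\N$ containing $\T$, and a closed section $\beta$ of $\overline{\mathcal V}{}^*$ with $\langle\beta,\T\rangle=a-i$, see Mendoza \cite[\S4]{Me}. The vectors $v+\langle\beta,v\rangle\partial_s$ form the $(0,1)$ bundle of a structure \eqref{Standing}. Conversely, $\X$ becomes a complex $b$-manifold when $e^s$ is taken as boundary defining function. Second, let $\N$ be a closed real hypersurface of any complex manifold, transverse to the real part of a holomorphic vector field defined near $\N$. The collar given by the real flow extends to a structure \eqref{Standing}, and $\T$ is tangent to the intersections of $\N$ with the complex orbits. The special case $a=0$ is that of normal almost contact manifolds, that is, of CR manifolds with a transversal CR flow; no condition is placed on the Levi form.

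The Kervaire semicharacteristic of $\N$ is
\begin{equation*}
\kappa(\N)=\sum_j\dim H^{2j}(\N;\R)\pmod 2.
\end{equation*}

\begin{theorem}\label{TheoremA}
Suppose that $\dim\N\equiv1\pmod 4$ and $\kappa(\N)\neq0$. Then $\T$ has a closed orbit. In particular this is so if $\N$ is a rational homology sphere of dimension $4k+1$.
\end{theorem}

\begin{corollary}\label{EllipticCurve}
Let $\Y$ be a compact complex manifold homotopy equivalent to $S^1\times S^{4k+1}$, $k\geq1$. If a circle acts on $\Y$ by biholomorphisms, with orbits that are not null-homotopic, then $\Y$ contains an elliptic curve.
\end{corollary}

The existence of closed orbits for such flows was known in the following situations. In dimension three, transversely holomorphic flows were classified by Brunella \cite{Br} and Ghys \cite{Gh}. For a sphere in $\C^{n+1}$ and a vector field holomorphic in the whole ball there is the theorem of Douady and Ito, see \cite{It}. For suspensions there is Fuller's theorem on periodic points \cite{Fu}. If $\T$ preserves a metric one can use the torus it generates, as Ornea and Verbitsky \cite{OV} do for Sasakian and Vaisman manifolds. In that case Theorem~\ref{TheoremA} follows from Atiyah's theorem \cite{At} that $\kappa$ vanishes in the presence of two pointwise independent vector fields. Under \eqref{Standing} alone there is no filling, cross section or torus to work with.

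\medskip
We now describe the Lefschetz formula. Let $E$ be the bundle of complex forms on $\X$ annihilated by interior multiplication $\inner_Z$, graded by total degree. The operator $\dbar$ preserves the sections of $E$. Let $\A$ be the space of invariant smooth sections, and for $\lambda\in\C$ let $H^j_\lambda$ be the cohomology of the complex
\begin{equation*}
\big(e^{\lambda s}\A[s],\ \dbar\big).
\end{equation*}
This is the indicial cohomology of \cite{Me} and of Krainer and Mendoza \cite{KM}. The Lie derivative along $Z$ acts on it with the single eigenvalue $\lambda$. Thus $H_0$ is our substitute for the cohomology of flow-invariant sections in \cite{HM}.

Let $f:\X\to\X$ be any holomorphic map commuting with translations. It commutes with every $\a_\tau$ and acts on $H_\lambda$ by pull-back. These spaces are finite-dimensional (Section~\ref{sFinite}), so there are Lefschetz numbers
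\begin{equation*}
L_f(\lambda)=\sum_j(-1)^j\tr\big(f^*:H^j_\lambda\to H^j_\lambda\big).
\end{equation*}
Put $f_\tau=f\circ\a_\tau$ and $\Gamma(x,\tau)=\Gamma_\tau(x)=(f_\tau(x),x)$, and define the set of \emph{periods}
\begin{equation*}
\Per(f)=\set{\tau\in\C: f_\tau\text{ has a fixed point}}.
\end{equation*}
It is nonempty exactly when the map induced by $f$ on $\N$ sends some orbit of $\T$ to itself. A closed orbit $\gamma$ of least period $\ell_\gamma$ has the complex period
\begin{equation*}
\tau_\gamma=i\ell_\gamma-\int_0^{\ell_\gamma}a(\gamma(t))\,dt,
\end{equation*}
and $\Per(\mathrm{id})$ consists of $0$ and the integer multiples of the $\tau_\gamma$.

Fix an invariant $(1,0)$-form $\vartheta$ with $\langle\vartheta,Z\rangle=1$, and write $\int_{\X/\R}$ for the integral of an invariant form over $\set{0\leq s\leq1}$. In Section~\ref{sKernel} we construct a form $K$ of Bochner--Martinelli type on $\X\times\X$, singular along the diagonal $\Delta$. The set $\Per(f)$ is discrete (Section~\ref{sDistance}), and the local term of a period $\tau_0$ is
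\begin{equation}\label{LocalTerm}
w_{\tau_0}(\lambda)=\lim_{\epsilon\to0}\oint_{|\tau-\tau_0|=\epsilon}e^{-\lambda\tau}\Big(\int_{\X/\R}\Gamma_\tau^*K\wedge\vartheta\wedge\dbar s\Big)d\tau.
\end{equation}
The limit exists, and only an arbitrarily small invariant neighborhood of $\Fix(f_{\tau_0})$ contributes to it.

\begin{theorem}\label{TheoremB}
There are $C>0$ and radii $R_j\to\infty$ such that
\begin{equation*}
\Theta_f(\lambda)=\lim_{j\to\infty}\sum_{\substack{\tau\in\Per(f)\\ \Im\tau>0,\ |\tau|<R_j}}w_\tau(\lambda)
\end{equation*}
exists in the sector $\Im\lambda<-C(1+|\Re\lambda|)$. The function $\Theta_f$ extends meromorphically to $\C$ with at most simple poles, and
\begin{equation*}
L_f(\lambda)=\Res_\lambda\Theta_f\quad\text{for every }\lambda\in\C.
\end{equation*}
In particular, if $L_f(\lambda)\neq0$ for some $\lambda$, then $f$ has a period with $\Im\tau>0$.
\end{theorem}

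The proof is completed in Section~\ref{sResidues}, where we also evaluate the local terms in the transversal case. Call a closed orbit nondegenerate if no eigenvalue of its linearized return map is a root of unity.

\begin{theorem}\label{TheoremC}
If all closed orbits of $\T$ are nondegenerate, then
\begin{equation*}
\zeta(\lambda)=\prod_\gamma\big(1-e^{-\lambda\tau_\gamma}\big)
\end{equation*}
converges absolutely in a sector as above. It extends meromorphically to $\C$, and its order at $\lambda$ is $\sum_j(-1)^j\dim H^j_\lambda$.
\end{theorem}

The link with topology is the following congruence, proved in Section~\ref{sParity}. Together with the last assertion of Theorem~\ref{TheoremB} it gives Theorem~\ref{TheoremA}.

\begin{proposition}\label{Parity}
If $n$ is even, then $L_{\mathrm{id}}(0)\equiv\kappa(\N)\pmod2$.
\end{proposition}

\medskip
To prove Theorem~\ref{TheoremB} we construct a function $F$, holomorphic off $\Per(f)$, whose residues give the local terms and whose asymptotics on the real axis give the Lefschetz numbers. The use of a parametrix in this way goes back to Toledo \cite{To} and Toledo and Tong \cite{TT}, and $F$ resembles the theta function that Cartier and Voros \cite{CV} attach to the Selberg trace formula. The difficulty is to bound $F$. The periods may spread over a two-dimensional sector, and even when there are none, orbits may return extremely close to their starting point. We show that on suitable circles the graph of $f_\tau$ stays at distance at least $\exp(-e^{C|\tau|})$ from $\Delta$. We then show that $F$ is controlled by a power of the \emph{logarithm} of this distance.

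Theorem~\ref{TheoremA} says nothing about the spheres $S^{4k+3}$, and we do not treat transversely holomorphic flows that admit no structure \eqref{Standing}.

\section{Two models}

\begin{example}
Let $\X=\C^{n+1}\setminus0$ and $Z=\sum\mu_jz_j\partial_{z_j}$ with $\Re\mu_j>0$, so $\N=S^{2n+1}$. Suppose no ratio $\mu_k/\mu_j$ with $k\neq j$ is real. The closed orbits are the $n+1$ coordinate circles, with complex periods $2\pi i/\mu_j$. Their return maps have the eigenvalues $e^{2\pi i\mu_k/\mu_j}$, which are not on the unit circle, so $\T$ preserves no metric. Here
\begin{equation*}
\zeta(\lambda)=\prod_j\big(1-e^{-2\pi i\lambda/\mu_j}\big).
\end{equation*}
The order at $0$ is $n+1$, which is odd when $n$ is even.
\end{example}

\begin{example}
Let $\X$ be the quotient of $\C^{n+1}$ by a lattice in the real hyperplane $\Re z_{n+1}=0$, and let $Z=\partial_{z_{n+1}}$. Then $\T$ is a linear vector field on a torus. For a generic lattice it has no closed orbit. Thus some hypothesis on $\N$ is needed in Theorem~\ref{TheoremA}.
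\end{example}

\section{Finiteness of cohomology}\label{sFinite}

We return to the general setting and fix an invariant Hermitian metric on $\X$. Brackets denote graded commutators and $\Str$ denotes the supertrace. Let $\beta$ be left exterior multiplication by $\dbar s$. An invariant operator $B$ on smooth sections of $E$ has an indicial family $B(\lambda)=e^{-\lambda s}Be^{\lambda s}$ acting on $\A$, which we regard as a space of sections over $\N$. That of $\dbar$ is
\begin{equation*}
D(\lambda)=\dbar+\lambda\beta.
\end{equation*}

The Laplacian $\square=[\dbar,\dbar^\star]$ on sections of $E$ is invariant and elliptic, so $\square(\lambda)$ is elliptic with parameter along vertical lines. We use the standard consequences, see \cite{AV} and \cite[Chapter 5]{Mel}. The inverse $\square(\lambda)^{-1}$ is a meromorphic family of pseudodifferential operators whose singular Laurent coefficients are smoothing and of finite rank. In any vertical strip it has finitely many poles, and it is uniformly bounded from $L^2$ to the Sobolev space of order $2$ for large $|\Im\lambda|$. Therefore $G(\lambda)=\dbar^\star(\lambda)\square(\lambda)^{-1}$ is meromorphic, has singular coefficients of finite rank, has $L^2$ norm of at most polynomial growth in vertical strips, and satisfies
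\begin{equation}\label{Contraction}
[D(\lambda),G(\lambda)]=I.
\end{equation}

Fix $\lambda_0$ and put $z=\lambda-\lambda_0$. The map $u\mapsto\Res_{z=0}e^{\lambda s}u(z)$ identifies $\A_-=z^{-1}\A[z^{-1}]$ with $e^{\lambda_0s}\A[s]$. It turns $B$ into $PB(\lambda)$, where $P$ takes the singular part of a Laurent series.

\begin{proposition}\label{Finite}
The space $H_{\lambda_0}$ is finite-dimensional, and is zero unless $\lambda_0$ is a pole of $G$. If $B(\lambda)$ is a holomorphic family of operators of degree $0$ on $\A$ that commutes with $D(\lambda)$, then the supertrace of the map it induces on $H_{\lambda_0}$ is
\begin{equation*}
\Str\Res_{\lambda_0}\big(B(\lambda)G(\lambda)\beta\big).
\end{equation*}
\end{proposition}

\begin{proof}
If $u\in\A_-$, then $(I-P)D(\lambda)u=\beta\Res u$. So \eqref{Contraction} gives
\begin{equation*}
I-[PD,PG]=\Pi,\qquad \Pi u=PG(\lambda)\beta\Res u.
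\end{equation*}
Thus the identity of $\A_-$ is homotopic to the chain map $\Pi$, which has finite rank and vanishes if $G$ is regular at $\lambda_0$. The supertrace of $PB$ in cohomology is that of the finite rank chain map $PB\Pi$. This map is $\Res:\A_-\to\A$ followed by $PBG\beta:\A\to\A_-$. Composing in the other order gives the formula.
\end{proof}

\section{A logarithmic kernel}\label{sKernel}

Let $m=n+1$ and let $\nu$ be the holomorphic bundle of $(1,0)$-forms annihilated by $Z$. Holomorphic coordinates $(z_1,\dots,z_m)$ are \emph{adapted} if $Z=\partial_{z_m}$; then $dz_1,\dots,dz_n$ is a frame of $\nu$. The form $\dbar\vartheta$ is a section of $E$, and $E$ vanishes in degree $2m$. By Stokes' theorem,
\begin{equation}\label{Stokes}
\int_{\X/\R}\vartheta\wedge\dbar u=0,\qquad u\in\A.
\end{equation}

Let $\pi_1,\pi_2$ be the projections of $\X\times\X$, and $Z_1,Z_2$ the copies of $Z$ on the two factors. Schwartz kernels of operators on sections of $E$ will be written as currents $K$ annihilated by $\inner_{Z_1}$ and $\inner_{Z_2}$, with
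\begin{equation*}
\op(K)u=\pi_{1*}\big(K\wedge\pi_2^*(\vartheta\wedge u)\big).
\end{equation*}
Terms containing $\dbar\vartheta$ in place of $\vartheta$ have zero fiber integral, so $[\dbar,\op(K)]=\op(\dbar K)$. Since $Z_1+Z_2$ is tangent to $\Delta$, the current of integration satisfies $\inner_{Z_1}[\Delta]=-\inner_{Z_2}[\Delta]$, and
\begin{equation*}
\op(\inner_{Z_1}[\Delta])u=\inner_Z(\vartheta\wedge u)=u.
\end{equation*}
If $K$ is smooth near $\Delta$, the pointwise supertrace of $\op(K)$ is the top degree part of $K|_\Delta\wedge\vartheta$, as one checks on kernels $\pi_1^*\alpha\wedge\pi_2^*\alpha'$. If $K$ is also invariant we put
\begin{equation*}
\Str_\N\op(K)=\int_{\X/\R}K|_\Delta\wedge\vartheta.
\end{equation*}
By \eqref{Stokes}, $\Str_\N[\dbar,\op(K)]=0$.

Near a point of $\Delta$ we use the same adapted coordinates $z$ and $z'$ on the two factors, and write $g=z-z'\in\C^m$.

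\begin{proposition}\label{Kernel}
There is an invariant smooth $(n,n)$-form $K$ on $(\X\times\X)\setminus\Delta$, annihilated by $\inner_{Z_1}$ and $\inner_{Z_2}$ and vanishing where $|\pi_1^*s-\pi_2^*s|\geq1$, such that:
\begin{enumerate}[\ $(i)$]
\item near $\Delta$ its coefficients are $|g|^{1-2m}$ times smooth functions of $(|g|,g/|g|,z')$;
\item as currents, $\dbar K=\inner_{Z_1}[\Delta]-K_S$ with $K_S$ smooth;
\item near $\Delta$ it is a combination, with bounded coefficients, of forms
\begin{equation*}
|g|^{-1-|I|-|J|}\,dg_I\wedge d\overline g_J\wedge dz'_{I'}\wedge d\overline z'_{J'}.
\end{equation*}
\end{enumerate}
\end{proposition}

\begin{proof}
We work on the quotient of $\X\times\X$ by simultaneous integer translations. Let $\varpi$ be the complex blow-up of $\Delta$, let $\mathcal E$ be the exceptional divisor, and let $t$ be a local equation of $\mathcal E$. On the blow-up, let $\mathscr G$ be the locally free sheaf that equals $\bigwedge^n(\pi_1^*\nu\oplus\pi_2^*\nu)$ off $\mathcal E$ and has near $\mathcal E$ the frame
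\begin{equation}\label{Frame}
t^{-1-|I|}dg_I\wedge dz'_{I'},\qquad I,I'\subset\set{1,\dots,n},\quad|I|+|I'|=n.
\end{equation}
This does not depend on the adapted coordinates. Indeed, for a holomorphic function $h$ of $z_1,\dots,z_n$,
\begin{equation*}
d\big(h(z)-h(z')\big)=\sum_j\partial_jh(z)\,dg_j+\sum_j\big(\partial_jh(z)-\partial_jh(z')\big)dz'_j,
\end{equation*}
and the coefficients of the second sum are divisible by $t$.

Locally over $\Delta$ the sheaf $\mathscr G$ is a sum of sheaves $\Oh(k\mathcal E)$ with $1\leq k\leq m$, and $k=m$ occurs once. The quotient $\Oh(k\mathcal E)/\Oh((k-1)\mathcal E)$ restricts to $\Oh(-k)$ on the fibers $\mathbb P^n$ of $\mathcal E$. The latter has no cohomology if $1\leq k\leq n$, and only a one-dimensional $H^n$ if $k=m$. Therefore $\varpi_*\mathscr G=\bigwedge^n(\pi_1^*\nu\oplus\pi_2^*\nu)$, the sheaf $R^n\varpi_*\mathscr G$ is an invertible $\Oh_\Delta$-module, and the other direct images vanish.

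Let $\mathscr L^q$ be the direct image of the sheaf of smooth $\mathscr G$-valued $(0,q)$-forms. Let $\mathscr Q$ be the quotient of the complex $\mathscr L$ by the Dolbeault complex of $\varpi_*\mathscr G$. Then $\mathscr Q$ is a complex of fine sheaves whose only cohomology sheaf is $R^n\varpi_*\mathscr G$, in degree $n$.

Where $|g_j|$ is comparable to $|g|$, coordinates on the blow-up are $z'$, $t=g_j$, and the $n$ quotients $\xi_i=g_i/g_j$. We have $d\overline\xi_i=(d\overline g_i-\overline\xi_i\,d\overline g_j)/\overline g_j$. With \eqref{Frame} this shows that every section $u$ of $\mathscr L^q$ satisfies $(i)$ and $(iii)$, and is $O(|g|^{-m-\min(q,n)})$. In particular $u$ is locally integrable and defines a current $[u]$. Put
\begin{equation*}
\operatorname{res}u=\dbar[u]-[\dbar u].
\end{equation*}
This vanishes if $u$ is smooth. It also vanishes if $q<n$, since the tube $|g|=\epsilon$ has area $O(\epsilon^{2m-1})$. Hence it vanishes on $\dbar\mathscr L^{n-1}$, and induces an $\Oh$-linear map from the cohomology sheaf of $\mathscr Q$ to currents.

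In each chart the Bochner--Martinelli form $B$ of $g$ satisfies $\dbar B=[\Delta]$. The form $-\inner_{Z_1}B$ is a constant multiple of
\begin{equation*}
t^{-m}(1+|\xi|^2)^{-m}\,dg_1\wedge\dots\wedge dg_n\wedge d\overline\xi,
\end{equation*}
where $d\overline\xi$ is the product of the $d\overline\xi_i$. So it is a closed section of $\mathscr L^n$ with residue $\inner_{Z_1}[\Delta]$. No nonzero germ of $\Oh_\Delta$ annihilates this current. As the cohomology sheaf is invertible, $\operatorname{res}$ is injective on it. The classes of the local forms $-\inner_{Z_1}B$ therefore agree on overlaps. Since $\mathscr Q$ is fine and exact in degrees below $n$, the resulting global section is represented by a global closed section of $\mathscr Q^n$. A lift of it to $\mathscr L^n$ satisfies $(ii)$. It remains to average over the circle $\R/\Z$ of translations and to multiply by an invariant cutoff function equal to $1$ near $\Delta$.
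\end{proof}

By $(i)$, $Q=\op(K)$ is a properly supported pseudodifferential operator of order $-1$. With the smoothing operator $S=\op(K_S)$ we have
\begin{equation}\label{Parametrix}
[\dbar,Q]=I-S.
\end{equation}
In particular $S$ induces the identity on each $H_\lambda$.

\section{The trace function}\label{sTrace}

From now on $C$ denotes constants that may change from line to line, but are independent of $\tau$ and of the radius $R$ introduced below. Since $\N$ is compact, Gronwall's inequality shows that
\begin{equation}\label{Derivatives}
\text{the derivatives of $\Gamma$ of order $k\geq 1$ are bounded by $e^{C_k(1+|\tau|)}$.}
\end{equation}
Since $a$ and $s\circ f-s$ are bounded, we also have
\begin{equation}\label{Drift}
|s(f_\tau(x))-s(x)-\Re\tau|\leq C_0(1+|\Im\tau|).
\end{equation}

Let $U_\tau=f_\tau^*$. Choose $c\in\R$ so that $G$ has no pole on the line $\Re\lambda=c$. For $\tau$ outside the closed set $\Per(f)$ define $F=F_0+F_\infty$, where
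\begin{align*}
F_0(\tau)&=\Str_\N(U_\tau Q\beta)=\int_{\X/\R}\Gamma_\tau^*K\wedge\vartheta\wedge\dbar s,\\
F_\infty(\tau)&=\frac1{2\pi i}\int_{\Re\lambda=c}\Str\big(U_\tau(\lambda)S(\lambda)G(\lambda)\beta\big)\,d\lambda.
\end{align*}
The kernel of $S(\lambda)$ is entire in $\lambda$ and decreases rapidly in vertical strips, with all its derivatives. Also $U_\tau(\lambda)=e^{\lambda(s\circ f_\tau-s)}f_\tau^*$. The trace norm of an operator is bounded by a fixed $C^k$ norm of its kernel. So $F_\infty$ is smooth on all of $\C$, and by \eqref{Derivatives} and \eqref{Drift},
\begin{equation}\label{BoundFinfty}
|F_\infty(\tau)|\leq e^{C(1+|\tau|)}.
\end{equation}
By \eqref{Drift} and the support condition on $K$, the region
\begin{equation*}
\Omega=\set{\tau:|\Re\tau|\geq(C_0+2)(1+|\Im\tau|)}
\end{equation*}
contains no periods, and $F=F_\infty$ there.

\begin{proposition}\label{TraceFunction}
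The function $F$ is holomorphic in $\C\setminus\Per(f)$. If $c'<c<c''$ are not real parts of poles of $G$, then for real $t$
\begin{align*}
F(t)&=\phantom{-}\sum_{c'<\Re\lambda<c}L_f(\lambda)e^{\lambda t}+O(e^{c't}),&&t\to+\infty,\\
F(t)&=-\sum_{c<\Re\lambda<c''}L_f(\lambda)e^{\lambda t}+O(e^{c''t}),&&t\to-\infty.
\end{align*}
\end{proposition}

\begin{proof}
The Lie derivative along $\overline Z$ is $[\dbar,\inner_{\overline Z}]$, so $\partial_{\overline\tau}U_\tau=[\dbar,\inner_{\overline Z}]U_\tau$. Using $[\dbar,U_\tau]=0$, $[\dbar,\beta]=0$ and \eqref{Parametrix} we get
\begin{equation*}
[\dbar,\inner_{\overline Z}U_\tau Q\beta]=\partial_{\overline\tau}U_\tau\,Q\beta-\inner_{\overline Z}U_\tau(I-S)\beta.
\end{equation*}
If $\tau$ is not a period, the kernel of $U_\tau$ vanishes near $\Delta$. Hence
\begin{equation*}
\partial_{\overline\tau}F_0=-\Str_\N(\inner_{\overline Z}U_\tau S\beta).
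\end{equation*}
The same computation with indicial families, using \eqref{Contraction}, gives
\begin{equation*}
\partial_{\overline\tau}F_\infty=\frac1{2\pi i}\int_{\Re\lambda=c}\Str\big((\inner_{\overline Z}U_\tau S\beta)(\lambda)\big)\,d\lambda=\Str_\N(\inner_{\overline Z}U_\tau S\beta),
\end{equation*}
the last step being Fourier inversion in $s$. Thus $F$ is holomorphic.

For real $t$ we have $U_t(\lambda)=e^{\lambda t}U_0(\lambda)$. So for large $|t|$,
\begin{equation*}
F(t)=\frac1{2\pi i}\int_{\Re\lambda=c}e^{\lambda t}\phi(\lambda)\,d\lambda,\qquad\phi(\lambda)=\Str\big(U_0(\lambda)S(\lambda)G(\lambda)\beta\big).
\end{equation*}
The function $\phi$ is meromorphic and decreases rapidly in vertical strips. By Proposition~\ref{Finite}, the residue of $(\lambda-\lambda_0)^k\phi$ at $\lambda_0$ is the supertrace of $(\partial_s-\lambda_0)^kf^*$ on $H_{\lambda_0}$. For $k=0$ this is $L_f(\lambda_0)$. For $k>0$ it vanishes, because $\partial_s-\lambda_0$ is nilpotent on $H_{\lambda_0}$ and commutes with $f^*$. The expansions follow by moving the line of integration.
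\end{proof}

\section{Distance to the diagonal}\label{sDistance}

\begin{proposition}\label{Distance}
The set $\Per(f)$ is discrete. For every large $R$ there is $R'\in[R,R+1]$ such that
\begin{equation*}
\dist(f_\tau(x),x)\geq\exp(-e^{CR})\quad\text{whenever }x\in\X\text{ and }\big||\tau|-R'\big|\leq e^{-CR}.
\end{equation*}
\end{proposition}

We shall construct a holomorphic function of $\tau$ that plays the role of a resultant for the equation $f_\tau(x)=x$. Fix a real number $\tau_*>C_0$ and let $\Y=\X/2\tau_*\Z$. This is a compact complex manifold on which the maps $f_\tau$ act. By \eqref{Drift}, $f_{\tau_*}$ has no fixed point in $\Y$. It is enough to bound from below the Lipschitz function
\begin{equation*}
\delta(\tau)=\min\Big(1,\ \min_{x\in\Y}\dist(f_\tau(x),x)\Big).
\end{equation*}

We use the following theorem of Block \cite{Bl}, see also \cite[Sections 5 and 6]{BSW}. Given a coherent sheaf $\mathscr F$ on a compact complex manifold, there are a graded smooth vector bundle $W$ of finite rank and an operator $\mathbb A$ of total degree $1$ on $W$-valued $(0,*)$-forms with these properties. The operator satisfies the Leibniz rule with respect to $\dbar$, and $\mathbb A^2=0$. Its only cohomology sheaf is $\mathscr F$, in degree $0$. Locally it is conjugate, by an automorphism of degree $0$ that is linear over $(0,*)$-forms, to the total Dolbeault operator of a complex of holomorphic vector bundles.

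Apply this to $\Oh_\Delta$ on $\Y\times\Y$. Let $v:W\to W$ be the part of $\mathbb A$ that preserves form degree. The complex $(W,v)$ is pointwise exact off $\Delta$. The sheaves of smooth forms being fine, the section $1$ of $\Oh_\Delta$ is represented by a global $\mathbb A$-closed form $\varepsilon$ of total degree $0$. Let $\varepsilon_0$ be its part of form degree $0$. Give $W$ a Hermitian metric and a unitary connection, both compatible with the grading.

\begin{lemma}\label{Unit}
If $y\in\Y\times\Y$, $\psi\in W_y$ and $v\psi=\varepsilon_0(y)$, then $(1+|\psi|)\dist(y,\Delta)\geq1/C$.
\end{lemma}

\begin{proof}
By compactness we may work near a point of $\Delta$, in a holomorphic model. The complex is exact in positive degrees, so its cycles of degree $0$ form a free direct summand of $W^0$. The map from these cycles to $\Oh_\Delta$ therefore lifts to a holomorphic linear form $\ell$ on $W^0$. Along $\Delta$ we have $\ell\circ v=0$ and $\ell(\varepsilon_0)=1$. Now apply $\ell$ to the equation.
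\end{proof}

\begin{lemma}\label{Subharmonic}
For large $R$ there is a subharmonic function $u$ in the disc $|\tau|<4R$ such that
\begin{equation*}
u(\tau_*)\geq-e^{CR},\qquad u(\tau)\leq e^{CR}+\log\delta(\tau).
\end{equation*}
\end{lemma}

\begin{proof}
Pull back $(W,\mathbb A)$ by the holomorphic map $\Gamma:\Y\times\C\to\Y\times\Y$. Identify the bundles $\Gamma_\tau^*W$ with $\Gamma_{\tau_*}^*W$ by parallel transport along segments from $\tau_*$. The pulled back operator takes the form
\begin{equation*}
D_\tau+d\overline\tau\wedge\big(\partial_{\overline\tau}+A(\tau)\big),\qquad D_\tau=D_*+B(\tau).
\end{equation*}
Here $D_*$ is the differential of a fixed elliptic complex on $\Y$, while $A(\tau)$ and $B(\tau)$ are bundle maps, with $B(\tau_*)=0$. Since $\mathbb A^2=0$, we have $D_\tau^2=0$, and $D_\tau$ commutes with $\partial_{\overline\tau}+A$. The complex $D_*$ is acyclic: $v$ is exact on the image of $\Gamma_{\tau_*}$, and one filters by form degree.

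By \eqref{Derivatives} there is $\Lambda=e^{CR}$ that bounds $A$, $B$, $\Gamma_\tau^*\varepsilon$, and their derivatives in $(x,\tau)$ up to order $2m+2$, for $|\tau|\leq4R$. (The connection form in our gauge is an integral of the pulled back curvature along segments.) Apply Lemma~\ref{Reduction} to $D_*$ and $B(\tau)$ with $\mu=4\Lambda^2$, so that $\|h\|\leq1/(2\Lambda)$. We get differentials $d(\tau)$ on a fixed space $V$, and chain maps $\inc(\tau)$, $\pro(\tau)$ with $\pro\inc=I$. By Weyl's law $\dim V\leq\Lambda^C$. The explicit formulas show that $\|d\|\leq4\Lambda$, and that $\inc$, $\pro$ and their first two derivatives in $\tau$ are bounded by $C$. The operator
\begin{equation*}
\pro\circ(\partial_{\overline\tau}+A)\circ\inc=\partial_{\overline\tau}+\alpha(\tau)
\end{equation*}
commutes with $d$. Thus $\partial_{\overline\tau}d+[\alpha,d]=0$, where $\alpha$ and its first derivatives are bounded by $C\Lambda$.

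The complex $d(\tau_*)=D_*|_V$ is acyclic. So $\dim V=2\rho$ with $\rho$ the rank of $d(\tau_*)$, and its nonzero singular values are at least $1/C$. For every $\tau$ the rank of $d(\tau)$ is at most $\rho$, with equality exactly when $d(\tau)$ is acyclic. Let
\begin{equation*}
\omega(\tau)=\textstyle\bigwedge^\rho d(\tau)\in\operatorname{End}\big(\bigwedge^\rho V\big).
\end{equation*}
Its Hilbert--Schmidt norm is the product of the $\rho$ largest singular values of $d(\tau)$. It satisfies $(\partial_{\overline\tau}+\tilde\alpha)\omega=0$, where the operator $\tilde\alpha$ induced by $\alpha$ is bounded in $C^1$ by $\Lambda^C$. So $\omega$ is a holomorphic section of a Hermitian holomorphic bundle whose curvature is bounded by $\Lambda^C$. It follows that
\begin{equation*}
u=\log\|\omega\|+\Lambda^C|\tau|^2
\end{equation*}
is subharmonic. Also $u(\tau_*)\geq-\Lambda^C$.

Suppose $\omega(\tau)\neq0$, and let $\sigma$ be the least nonzero singular value of $d(\tau)$. Then
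\begin{equation}\label{Sigma}
(4\Lambda)^{-\rho}\|\omega(\tau)\|\leq\sigma\leq4\Lambda.
\end{equation}
The form $\varepsilon_\tau=\Gamma_\tau^*\varepsilon$ is $D_\tau$-closed, so $\varepsilon_\tau=\inc\pro\varepsilon_\tau+D_\tau h'\varepsilon_\tau$. Since $d(\tau)$ is acyclic, the equation $D_\tau\psi=\varepsilon_\tau$ has a solution of $L^2$ norm at most $\Lambda^C/\sigma$. The solution of least norm satisfies $D_\tau^\star\psi=0$, hence
\begin{equation*}
(D_*+D_*^\star)\psi=\varepsilon_\tau-(B+B^\star)\psi.
\end{equation*}
The elliptic estimates for the fixed operator on the left, applied $m+1$ times, and Sobolev's lemma give $\sup|\psi|\leq\Lambda^C/\sigma$. In form degree $0$ the equation $D_\tau\psi=\varepsilon_\tau$ reads $v\psi_0=\varepsilon_0$ along $\Gamma_\tau$. Lemma~\ref{Unit} now gives $\delta(\tau)\geq\Lambda^{-C}\sigma$. With \eqref{Sigma} this is the upper bound for $u$.
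\end{proof}

\begin{proof}[Proof of Proposition~\ref{Distance}]
The Ohsawa--Takegoshi theorem \cite{OT}, for extension from a point with the subharmonic weight $4u$, gives a holomorphic function $\Psi$ in $|\tau|<4R$ with
\begin{equation*}
\Psi(\tau_*)=1,\qquad\int|\Psi|^2e^{-4u}\leq CR^2e^{-4u(\tau_*)}.
\end{equation*}
Let $|\tau|\leq3R$ and $0<r\leq1$. The mean value inequality on the disc of radius $r$ about $\tau$ and Lemma~\ref{Subharmonic} give
\begin{equation*}
|\Psi(\tau)|^2\leq\exp(e^{CR})\,r^{-2}\big(\delta(\tau)+Cr\big)^4.
\end{equation*}
Take $r=\delta(\tau)$, or let $r\to0$ if $\delta(\tau)=0$. We obtain
\begin{equation}\label{Resultant}
|\Psi(\tau)|\leq\exp(e^{CR})\,\delta(\tau),\qquad|\tau|\leq3R.
\end{equation}
In particular $\Psi$ vanishes at the periods, which are therefore isolated.

By \eqref{Resultant} and Jensen's formula, $\Psi$ has at most $e^{CR}$ zeros in the disc $|\tau|<5R/2$. So there are a constant $C_1$ and $R'\in[R,R+1]$ such that the modulus of every such zero differs from $R'$ by at least $2e^{-C_1R}$. In this disc write $\Psi$ as a finite Blaschke product times a function $\Psi_1$ without zeros. Then $|\Psi_1|\leq\exp(e^{CR})$ and $|\Psi_1(\tau_*)|\geq1$. Harnack's inequality gives $|\Psi_1|\geq\exp(-e^{CR})$ for $|\tau|\leq2R$. Where $\big||\tau|-R'\big|\leq e^{-C_1R}$, each Blaschke factor has modulus at least $e^{-C_1R}/(5R)$. So $|\Psi|\geq\exp(-e^{CR})$ there, and \eqref{Resultant} completes the proof.
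\end{proof}

\section{Growth}

Inserting Proposition~\ref{Distance} in a pointwise bound for $K$ would give only a doubly exponential bound for $F$. Property $(iii)$ of Proposition~\ref{Kernel} allows us to gain a logarithm.

\begin{lemma}\label{Logarithm}
Let $g$ be a holomorphic map from the ball of radius $2$ in $\C^{m+1}$ to $\C^m$. Suppose $e^{-M}\leq|g|\leq1$, with $M\geq1$. Then, with $C$ depending only on $m$,
\begin{equation*}
\int_{|x|<1}\frac{|dg_I|^2}{|g|^{2|I|}}\leq CM^{|I|+1}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\eta=e^{-j}$ with $j$ an integer, $0\leq j\leq M$, and let $u=\log(\eta^2+|g|^2)$. Then $|u|\leq2M$ and
\begin{equation*}
i\partial\dbar u\geq\frac{\eta^2}{(\eta^2+|g|^2)^2}\sum_k i\,dg_k\wedge d\overline g_k.
\end{equation*}
On the set $\eta/e\leq|g|\leq\eta$ the coefficient is at least $(2e|g|)^{-2}$. There the integrand is thus bounded by $C$ times the density of the positive form $(i\partial\dbar u)^{|I|}\wedge(i\partial\dbar|x|^2)^{m+1-|I|}$. By the Chern--Levine--Nirenberg inequality \cite{CLN}, the integral of this form over the unit ball is at most $C\sup|u|^{|I|}$. Sum over $j$.
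\end{proof}

\begin{proposition}\label{Growth}
With $R'$ as in Proposition~\ref{Distance}, $|F(\tau)|\leq e^{CR}$ for $|\tau|=R'$.
\end{proposition}

\begin{proof}
Let $|\tau_0|=R'$ and $r=e^{-C_2R}$, with $C_2$ large. Since $F$ is holomorphic, $|F(\tau_0)|$ is at most the mean of $|F|$ over the disc $|\tau-\tau_0|<r/2$. In view of \eqref{BoundFinfty}, it suffices to bound by $e^{CR}$ the integral of $|\Gamma^*K|$ over the product of this disc with $\set{0\leq s\leq1}$.

Cover the product by $O(r^{-2m})$ coordinate balls of radius $r$ in $\X\times\C$. For $C_2$ large, the bound of Proposition~\ref{Distance} holds on the doubled balls, and by \eqref{Derivatives} their images under $\Gamma$ are as small as we please. If such an image stays at a fixed distance from $\Delta$, then $|\Gamma^*K|\leq e^{CR}$ on the ball.

Otherwise the image lies in one of finitely many fixed charts about $\Delta$. Then $\tilde g=g\circ\Gamma$ is holomorphic on the doubled ball, and $e^{-M}\leq|\tilde g|\leq1$ with $M=e^{CR}$. Since $\Gamma_*\partial_\tau=Z_1$, we have $\inner_{\partial_\tau}\Gamma^*K=0$ and $\inner_{\partial_\tau}d\tilde g_m=1$. Hence
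\begin{equation*}
\Gamma^*K=\inner_{\partial_\tau}\big(d\tilde g_m\wedge\Gamma^*K\big).
\end{equation*}
The factor $d\tilde g_m$ absorbs the extra power of $|g|^{-1}$ in Proposition~\ref{Kernel}$(iii)$, so
\begin{equation*}
|\Gamma^*K|\leq C\sum_{I,J}\frac{|d\tilde g_I|}{|\tilde g|^{|I|}}\frac{|d\tilde g_J|}{|\tilde g|^{|J|}}\leq C\sum_I\frac{|d\tilde g_I|^2}{|\tilde g|^{2|I|}}.
\end{equation*}
After rescaling, Lemma~\ref{Logarithm} bounds the integral over the ball by $CM^{m+1}\leq e^{CR}$.
\end{proof}

\section{Residues}\label{sResidues}

Since $F_\infty$ is continuous and $F$ is holomorphic off a discrete set, the limit \eqref{LocalTerm} exists, and
\begin{equation*}
w_{\tau_0}(\lambda)=2\pi i\Res_{\tau_0}\big(e^{-\lambda\tau}F(\tau)\big).
\end{equation*}

\begin{proof}[Proof of Theorem~\ref{TheoremB}]
Choose $t_0>0$ large and $\theta>0$ small, so that the sectors
\begin{equation*}
\set{t_0+re^{i\theta'}},\quad\set{-t_0-re^{-i\theta'}},\qquad r\geq0,\quad0\leq\theta'\leq\theta,
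\end{equation*}
lie in $\Omega$. Let $\mathcal C$ be the contour, oriented from left to right, made of their two edges $\theta'=\theta$ and a path from $-t_0$ to $t_0$. We choose the path to avoid $\Per(f)$, and so that the periods above $\mathcal C$ are exactly those with $\Im\tau>0$.

Let $R_j\in[j,j+1]$ be the radii given by Proposition~\ref{Distance}. On and above $\mathcal C$ we have $\Im\tau\geq|\tau|/C$ for large $|\tau|$. On $\mathcal C$ and on the circles $|\tau|=R_j$ we have $|F|\leq e^{C(1+|\tau|)}$, by \eqref{BoundFinfty} and Proposition~\ref{Growth}. So if $\Im\lambda<-C(1+|\Re\lambda|)$ with $C$ large, the integrals of $e^{-\lambda\tau}F$ over the arcs $|\tau|=R_j$ above $\mathcal C$ tend to $0$. By the residue theorem the limit defining $\Theta_f$ exists, and
\begin{equation*}
\Theta_f(\lambda)=\int_{\mathcal C}e^{-\lambda\tau}F(\tau)\,d\tau.
\end{equation*}

The compact part of $\mathcal C$ contributes an entire function. The right ray contributes a function holomorphic in a half-plane $\Re(\lambda e^{i\theta})>C$. For large real $\lambda$ we may rotate this ray within $\Omega$, which gives
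\begin{equation*}
\int_{t_0}^\infty e^{-\lambda t}F(t)\,dt.
\end{equation*}
By Proposition~\ref{TraceFunction} this differs from
\begin{equation*}
\sum_{c'<\Re\lambda_0<c}L_f(\lambda_0)\frac{e^{(\lambda_0-\lambda)t_0}}{\lambda-\lambda_0}
\end{equation*}
by a function holomorphic in $\Re\lambda>c'$. Letting $c'\to-\infty$, we see that the contribution extends meromorphically to $\C$. Its poles are simple, lie in $\Re\lambda<c$, and have residues $L_f(\lambda_0)$. In the same way the left ray contributes the continuation of $\int_{-\infty}^{-t_0}e^{-\lambda t}F(t)\,dt$. Its poles are simple, lie in $\Re\lambda>c$, and again have residues $L_f(\lambda_0)$. On the line $\Re\lambda=c$ we have $L_f=0$.
\end{proof}

Call a period $\tau_0$ \emph{simple} if at each fixed point of $f_{\tau_0}$ the map induced by $df_{\tau_0}$ on $T^{1,0}\X/\C Z$ does not have the eigenvalue $1$. This says that $\Gamma$ is transversal to $\Delta$ along $\Fix(f_{\tau_0})\times\set{\tau_0}$. For $\tau$ near $\tau_0$ the preimage of $\Delta$ is then a smooth closed curve, preserved by the action of $\C$ on $\X$. So $\Fix(f_{\tau_0})$ is a finite union of cylinders $\gamma\times\R$ over closed orbits.

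\begin{proposition}\label{Simple}
If $\tau_0$ is simple, then $w_{\tau_0}(\lambda)=e^{-\lambda\tau_0}\sum_\gamma\tau_\gamma$, the sum being over these orbits.
\end{proposition}

\begin{proof}
By transversality and Proposition~\ref{Kernel}, $\Gamma^*K$ is locally integrable for $\tau$ near $\tau_0$. Modulo smooth forms,
\begin{equation*}
\dbar\,\Gamma^*K=\inner_{\partial_\tau}\big[\Fix(f_{\tau_0})\times\set{\tau_0}\big]=\frac i2\,\delta_{\tau_0}\,d\overline\tau\wedge\sum_\gamma[\gamma\times\R],
\end{equation*}
with $\delta_{\tau_0}$ the Dirac distribution. On $\gamma\times\R$, with the coordinate $z_m$ of complex time, we have $\vartheta=dz_m$ and $\dbar s=\frac12(1+ia)\,d\overline z_m$. Multiply by $\vartheta\wedge\dbar s$ and integrate over $\X/\R$, using \eqref{Stokes}. Modulo smooth functions,
\begin{equation*}
\partial_{\overline\tau}F=\delta_{\tau_0}\sum_\gamma\frac12\int_0^{\ell_\gamma}\big(1+ia(\gamma(t))\big)\,dt=\delta_{\tau_0}\sum_\gamma\frac{\tau_\gamma}{2i}.
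\end{equation*}
Since $\partial_{\overline\tau}(\tau-\tau_0)^{-1}=\pi\delta_{\tau_0}$, the function $F$ has a simple pole with residue $\sum\tau_\gamma/(2\pi i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremC}]
Take $f=\mathrm{id}$. The periods with $\Im\tau>0$ are the $k\tau_\gamma$ with $k\geq1$, and they are simple. Integrate $F$ around the part of the disc $|\tau|<R_j$ above $\mathcal C$. By Propositions~\ref{Growth} and \ref{Simple}, the sum of $\tau_\gamma$ over the pairs $(\gamma,k)$ with $|k\tau_\gamma|<R_j$ is $O(e^{Cj})$. Now $\Im\tau_\gamma=\ell_\gamma\geq1/C$ and $|\tau_\gamma|\leq C\ell_\gamma$. So there are $O(e^{C\ell})$ closed orbits with $\ell_\gamma\leq\ell$. The product therefore converges absolutely in a sector, where
\begin{equation*}
\zeta'/\zeta=\sum_\gamma\sum_{k\geq1}\tau_\gamma e^{-k\lambda\tau_\gamma}=\Theta_{\mathrm{id}}.
\end{equation*}
By Theorem~\ref{TheoremB} the right side is meromorphic, with simple poles whose residues are the integers $L_{\mathrm{id}}(\lambda)$.
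\end{proof}

\section{Parity}\label{sParity}

In this section $n$ is even. The space $\A$ is graded by $0\leq j\leq2n+1$ and carries the pairing
\begin{equation*}
\langle u,u'\rangle=\int_{\X/\R}\vartheta\wedge u\wedge u'
\end{equation*}
between degrees $j$ and $2n+1-j$. Let $\Ha$ be the harmonic space of the elliptic complex $(\A,\dbar)$ on $\N$. We shall show that both $L_{\mathrm{id}}(0)$ and $\kappa(\N)$ are congruent to $\dim\Ha^{\mathrm{even}}$.

Give $E=\bigwedge E^1$ the metric induced by one on $E^1$. Normalize the density on $\N$ so that the conjugate-linear bundle map $*$ defined by $\langle u,*u'\rangle=(u,u')_{L^2}$ is an isometry. Then $**=\pm1$, and by \eqref{Stokes} the adjoint of $\dbar$ on $\A$ is $\dbar^\star=\pm{*}\dbar{*}$. So $*$ preserves $\Ha$ and exchanges $\rg\dbar$ with $\rg\dbar^\star$. Consequently the pairing is perfect on $\Ha$, and
\begin{equation}\label{Isotropic}
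\langle\Ha\oplus\rg\dbar^\star,\ \rg\dbar^\star\rangle=0.
\end{equation}

Let $\epsilon=\pm1$, and let $D_z$ be a polynomial family of first order differentials on $\A$ with $D_0=\dbar$ and
\begin{equation}\label{Adjoint}
\langle D_{\epsilon z}u,u'\rangle+(-1)^{\deg u}\langle u,D_zu'\rangle=0.
\end{equation}
For small $z$, Lemma~\ref{Reduction} with $\mu=0$ gives a homotopy equivalent family of differentials $d_z$ on $\Ha$. All the maps involved are holomorphic in $z$. Since $\inc_zu-u\in\rg\dbar^\star$, \eqref{Isotropic} gives $\langle\inc_{\epsilon z}u,\inc_zu'\rangle=\langle u,u'\rangle$. Hence $d_z$ also satisfies \eqref{Adjoint}. Writing $d^j_z:\Ha^j\to\Ha^{j+1}$, this says that
\begin{equation}\label{Transpose}
\text{$d^{2n-j}_{\epsilon z}$ is, up to sign, the transpose of $d^j_z$.}
\end{equation}
In the middle degree, since $n$ is even, the matrix $b_z$ of the form $\langle u,d_zu'\rangle$ on $\Ha^n$ satisfies
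\begin{equation}\label{Skew}
b_z^{\mathsf t}=-b_{\epsilon z}.
\end{equation}

\begin{lemma}
$L_{\mathrm{id}}(0)\equiv\dim\Ha^{\mathrm{even}}\pmod2$.
\end{lemma}

\begin{proof}
Take $D_z=\dbar+z\beta$. By \eqref{Stokes}, \eqref{Adjoint} holds with $\epsilon=-1$. By \eqref{Contraction} the complex $d_z$ is acyclic for small $z\neq0$. So if $r_j$ is the generic rank of $d^j_z$, then $\dim\Ha^{\mathrm{even}}=\sum r_j$.

The homotopy equivalence acts on singular parts of Laurent series, so $H_0$ is the cohomology of $Pd_z$ on $z^{-1}\Ha[z^{-1}]$. The complex $\Ha((z))$ is acyclic. Hence $H_0$ is, up to a shift of degree, the cohomology of $\Ha[[z]]$, which is the sum of the torsion submodules of the cokernels of the $d^j_z$. Thus $\dim H_0=\sum l_j$, where $l_j$ is the sum of the orders of the nonzero invariant factors of $d^j_z$. By \eqref{Transpose},
\begin{equation*}
\dim\Ha^{\mathrm{even}}\equiv r_n,\qquad L_{\mathrm{id}}(0)\equiv\dim H_0\equiv l_n\pmod2.
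\end{equation*}

The kernel of $b_z$ over $\C[[z]]$ is a direct summand. Let $M(z)$ be an invertible matrix whose last columns are a basis of it. By \eqref{Skew}, $M(-z)^{\mathsf t}b_zM(z)$ is the direct sum of a zero matrix and a matrix $b'_z$ of size $r_n$ which again satisfies \eqref{Skew}. The series $\det b'_z$ has order $l_n$, and $\det b'_z=(-1)^{r_n}\det b'_{-z}$. Hence $l_n\equiv r_n$.
\end{proof}

\begin{lemma}
$\kappa(\N)\equiv\dim\Ha^{\mathrm{even}}\pmod2$.
\end{lemma}

\begin{proof}
Regard forms on $\N$ as invariant forms on $\X$ annihilated by $\inner_{\partial_s}$. Taking the $(0,1)$ part maps $\C T^*\N$ onto $\bigwedge^{0,1}\X$ with kernel $\nu$. A complement $\nu'$ of $\nu$ in $\C T^*\N$ therefore gives an isomorphism $\C T^*\N\to E^1$, and with it an isomorphism of the algebra of forms on $\N$ with $\A$. A section of $\bigwedge^p\nu\otimes\bigwedge^q\nu'$ is sent to its $(p,q)$ component; its other components have larger holomorphic degree. Since $\langle\vartheta,\partial_s\rangle=1$, integration over $\N$ becomes $u\mapsto\int_{\X/\R}\vartheta\wedge u$.

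The bundle $\nu$ is locally spanned by closed forms. It follows that the de Rham differential becomes $\dbar+\sum_{k\geq1}\partial_k$, where $\partial_k$ raises $p$ by $k$. Put
\begin{equation*}
D_z=\dbar+\sum_{k\geq1}z^k\partial_k.
\end{equation*}
For $z\neq0$ this is the conjugate of the de Rham differential by the algebra automorphism $z^p$, which multiplies the pairing by $z^n$. So \eqref{Adjoint} holds with $\epsilon=1$, and $d_z$ computes $H^*(\N;\C)$ for small $z\neq0$. Fix such a $z$ and let $r_j$ be the rank of $d^j_z$. Then
\begin{equation*}
\dim H^{\mathrm{even}}(\N;\C)=\dim\Ha^{\mathrm{even}}-\sum r_j.
\end{equation*}
By \eqref{Transpose} the sum is congruent to $r_n$, which is even by \eqref{Skew}.
\end{proof}

The two lemmas prove Proposition~\ref{Parity}.

\begin{proof}[Proof of Theorem~\ref{TheoremA}]
If $\T$ has no closed orbit, then $\Per(\mathrm{id})=\set0$, so $\Theta_{\mathrm{id}}=0$. Theorem~\ref{TheoremB} gives $L_{\mathrm{id}}(0)=0$, and Proposition~\ref{Parity} gives $\kappa(\N)=0$.
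\end{proof}

\begin{proof}[Proof of Corollary~\ref{EllipticCurve}]
Lift the action of $\R/\Z$ to an action of $\R$ on the universal cover $\X$ of $\Y$. The time one map is a nontrivial deck transformation, so it generates a subgroup of finite index. The action is therefore proper, free and cocompact. Thus $\X=\N\times\R$ as in \eqref{Standing}, with $\N$ homotopy equivalent to $S^{4k+1}$. By Theorem~\ref{TheoremA} there is a closed orbit $\gamma$. The corresponding orbit of $\C$ in $\Y$ has a discrete stabilizer containing $1$ and $\tau_\gamma$, so it is an elliptic curve.
\end{proof}

\appendix
\section{Reduction to finite dimensions}

Let $D$ be the differential of an elliptic complex of first order operators between Hermitian bundles on a closed manifold, and let $\square=[D,D^\star]$. For $\mu\geq0$ let $\Pi$ be the spectral projection of $\square$ for $[0,\mu]$, let $V$ be its range, and let $h=D^\star\square^{-1}(I-\Pi)$. Then $h$ is a pseudodifferential operator of order $-1$, with $\|h\|\leq\mu^{-1/2}$ if $\mu>0$, and
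\begin{equation}\label{Retract}
[D,h]=I-\Pi,\qquad h^2=0,\qquad h\Pi=\Pi h=0.
\end{equation}

\begin{lemma}\label{Reduction}
Let $B$ be a differential operator of degree $1$ and order at most $1$ with $(D+B)^2=0$. Suppose that $hB$ and $Bh$ have $L^2$ norm at most $1/2$. Put
\begin{gather*}
\inc=(I+hB)^{-1}\big|_V,\qquad\pro=\Pi(I+Bh)^{-1},\\
h'=(I+hB)^{-1}h,\qquad d=D\big|_V+\Pi B\inc.
\end{gather*}
These operators preserve smooth sections, and
\begin{equation*}
d^2=0,\quad(D+B)\inc=\inc d,\quad\pro(D+B)=d\pro,\quad\pro\inc=I,\quad I-\inc\pro=[D+B,h'].
\end{equation*}
\end{lemma}

\begin{proof}
The operators $hB$ and $Bh$ have order at most $0$, and their principal symbols are bounded by their norms. So $I+hB$ and $I+Bh$ are elliptic and invertible on $L^2$, hence invertible on smooth sections. Given this and \eqref{Retract}, the identities are the algebraic statement known as the homological perturbation lemma, see \cite{Gug,Cr}.
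\end{proof}

\end{document}
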